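\documentclass[preprint,eqsecnum,aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Complete Criterion and Exact Volume for Single-Qubit Channels with
Single-Qubit Mixed-State Environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all single-qubit channels which can be simulated by one
environment qubit in a mixed state. A channel has this property if and only if
one explicit $3\times3$ matrix, polynomial in its affine map, is positive
semidefinite. The proof constructs the interaction and the environment state.
Using this criterion we show that the simulatable channels occupy exactly
$32/693$ of the twelve-dimensional space of all single-qubit channels. For
generalized amplitude damping the volume ratio is exactly $3/10$, which corrects
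the earlier value $0.08$. For a $d$-level system we prove that $d$ is the
smallest environment dimension which simulates a set of channels of positive
volume.
\end{abstract}

\maketitle

\section{Introduction}
The simulation of one quantum system by another was among the first tasks
proposed for a quantum computer\cite{feynman82,lloyd96}. Realistic systems are
open, and their evolution is described by a channel, {\it i.e.} a completely
positive trace-preserving map\cite{nielsen00}. A simulator must therefore spend
some of its qubits on an environment, and one would like to know how few are
enough.

A general channel on a $d$-level system requires a $d^2$-level environment if
the environment starts in a pure state. On the basis of a parameter count,
Ref.\cite{lloyd96} suggested that $d$ levels would suffice if it starts in a
mixed state. Ref.\cite{terhal99} disproved this for $d=2$, and reported
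numerical evidence that a nonzero fraction of the single-qubit channels can
nevertheless be simulated in this way. Ref.\cite{zalka02} gave counterexamples
for every $d$. It also pointed out that the simulatable channels had not been
characterized even for a single qubit.

Several partial answers are known. Channels of Kraus rank three cannot be
simulated by one environment qubit\cite{griffiths06}. Ref.\cite{narang07}
parametrized the channels which such an environment produces and settled the
unital case, where $3/8$ of the generalized depolarizing channels are
simulatable (see also Ref.\cite{musz13}). It left the volume in the entire
channel space as an open problem. Ref.\cite{jung07} examined a three-parameter
non-unital family, the generalized amplitude damping (GAD). Using a restricted
class of interactions and a numerical integration, it reported a volume ratio of
about $0.08$. More recent work has concerned unital channels with larger
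environments, for which a maximally mixed state of dimension four\cite{muller19},
and in fact three\cite{bala26}, is sufficient.

Our aim is to solve the characterization problem of Ref.\cite{zalka02} for a
single qubit, together with the volume problem of Ref.\cite{narang07}. On the
states $\rho=(I+\vec r\cdot\vec\sigma)/2$ a channel acts by an affine map
\begin{equation}
\label{affine}
\vec r\ \longrightarrow\ M\vec r+\vec C ,
\end{equation}
where $M$ is a real $3\times3$ matrix and $\vec C$ is a real column vector. We
will prove that {\it the channel can be simulated by a single-qubit mixed-state
environment if and only if the matrix}
\begin{equation}
\label{W}
W=(\det M)\,(I+M^TM)-M^T\left[\Tr(MM^T)\,I-MM^T+\vec C\vec C^{\,T}\right]M
\end{equation}
{\it is positive semidefinite.} No symmetry or genericity is assumed. For fixed
$M$ the criterion confines $\vec C$ to an ellipsoid, and this allows us to
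compute the volumes in closed form. The ratio is $3/10$ for the GAD channels and
$32/693$ for all single-qubit channels.

Sec.~II recalls the parametrization of Ref.\cite{narang07}. In Sec.~III we invert
it and prove the criterion. Sec.~IV contains the volume computations. In Sec.~V
we show that the parameter count of Ref.\cite{lloyd96} is locally correct in
every dimension: a $d$-level mixed-state environment simulates an open set of
$d$-level channels. Sec.~VI gives a summary and some open questions.

\section{Brief Review: Channels generated by one environment qubit}
We call a single-qubit channel {\it simulatable} if it has the form
\begin{equation}
\label{model}
\varepsilon(\rho)=\Tr_{env}\left[U(\rho\otimes\rho_e)U^\dagger\right],
\end{equation}
where $U$ is a two-qubit unitary and $\rho_e=(I+\vec e\cdot\vec\sigma)/2$ with
$|\vec e\,|\le1$. By the canonical decomposition\cite{kraus01}, every $U$ equals
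\begin{equation}
U_d=\exp\Big(\frac i2\sum_{k=1}^3\theta_k\,\sigma_k\otimes\sigma_k\Big)
\end{equation}
for some real $\theta_k$, up to single-qubit unitaries before and after. Those on
the environment merely rotate $\vec e$ or drop out of the trace. Those on the
system act as
\begin{equation}
\label{rot}
(M,\vec C)\ \longrightarrow\ (O_1MO_2,\ O_1\vec C),\qquad O_1,O_2\in SO(3).
\end{equation}
Thus simulatability is invariant under Eq.(\ref{rot}).

Put $c_k=\cos\theta_k$, $s_k=\sin\theta_k$ and $v_k=s_ke_k$. Since
$\sigma_1\otimes I$ commutes with $\sigma_1\otimes\sigma_1$ and anticommutes with
the other two generators,
\begin{align}
U_d^\dagger(\sigma_1\otimes I)U_d
&=(\sigma_1\otimes I)(c_2+is_2\,\sigma_2\otimes\sigma_2)
  (c_3+is_3\,\sigma_3\otimes\sigma_3)\nonumber\\
&=c_2c_3\,\sigma_1\otimes I+c_2s_3\,\sigma_2\otimes\sigma_3
  -c_3s_2\,\sigma_3\otimes\sigma_2+s_2s_3\,I\otimes\sigma_1 .
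\end{align}
Taking expectation values and permuting the indices cyclically, we obtain the
affine map
\begin{equation}
\label{M0}
M_0=\begin{pmatrix}
c_2c_3&c_2v_3&-c_3v_2\\
-c_1v_3&c_1c_3&c_3v_1\\
c_1v_2&-c_2v_1&c_1c_2
\end{pmatrix},\qquad
\vec C_0=\begin{pmatrix}s_2s_3e_1\\ s_1s_3e_2\\ s_1s_2e_3\end{pmatrix}.
\end{equation}
Apart from conventions this is the result of Ref.\cite{narang07}. The simulatable
channels are exactly the images of $(M_0,\vec C_0)$ under Eq.(\ref{rot}).

Below, $\cof A$ denotes the matrix of cofactors of a $3\times3$ matrix $A$. It
equals $(\det A)(A^T)^{-1}$ when $A$ is invertible. It satisfies
$\cof(AB)=\cof A\,\cof B$, and $\cof O=O$ for $O\in SO(3)$. We also use the
elementary fact that for $D\ge0$
\begin{equation}
\label{rankone}
\vec x\vec x^{\,T}\le D\quad\Longleftrightarrow\quad
\vec x=\sqrt D\,\vec w\ \text{ for some }|\vec w|\le1 .
\end{equation}
Whenever $i,j,k$ appear together they are a permutation of $1,2,3$.

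\section{General Single-Qubit Channels}
We now eliminate $\theta_k$, $\vec e$ and the two rotations. We will show that
for a channel $(M,\vec C)$ the following three statements are equivalent.
\begin{itemize}
\item[(i)] The channel is simulatable.
\item[(ii)] The matrix $W$ of Eq.(\ref{W}) is positive semidefinite.
\item[(iii)] A transformation (\ref{rot}) brings $(M,\vec C)$ to one of two
forms. The first is $M=\diag(\lambda_1,\lambda_2,\lambda_3)$ with $\lambda_i>0$
and
\begin{equation}
\label{formA}
n_i\equiv\frac{\lambda_j\lambda_k}{\lambda_i}\le1,\qquad
C_i=w_i\sqrt{n_i(1-n_j)(1-n_k)},\qquad|\vec w|\le1 .
\end{equation}
The second is
\begin{equation}
\label{formB}
M=\diag(0,0,\lambda),\qquad\vec C=(t,0,0)^T,\qquad
\lambda\ge0,\quad\lambda^2+t^2\le1 .
\end{equation}
\end{itemize}
Under Eq.(\ref{rot}) we have $W\to O_2^TWO_2$, so all three statements are
invariant.

The singular values of $M_0$ obey a complicated cubic equation\cite{jung07}. We
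avoid it by introducing
\begin{equation}
N_0=\diag(c_1^2,c_2^2,c_3^2)+\vec v\vec v^{\,T},
\end{equation}
which satisfies
\begin{equation}
\label{key}
M_0M_0^T=\cof N_0,\qquad\det M_0=\det N_0 .
\end{equation}
Indeed, on both sides of the first identity the $(1,1)$ entry is
$c_2^2c_3^2+c_2^2v_3^2+c_3^2v_2^2$ and the $(1,2)$ entry is $-c_3^2v_1v_2$. The
other entries follow cyclically. Both determinants equal
$c_1^2c_2^2c_3^2+v_1^2c_2^2c_3^2+c_1^2v_2^2c_3^2+c_1^2c_2^2v_3^2$. With
$S=\diag(s_1,s_2,s_3)$ we also have
\begin{equation}
\label{K0}
K_0\equiv I-N_0=S(I-\vec e\vec e^{\,T})S,\qquad\vec C_0=(\cof S)\,\vec e .
\end{equation}

This suggests defining, for any invertible $M$,
\begin{equation}
\label{NK}
N=(\det M)(MM^T)^{-1},\qquad K=I-N .
\end{equation}
Then $\cof N=MM^T$, $\det N=\det M$ and $M^TNM=(\det M)I$. If $M=M_0$,
Eq.(\ref{key}) gives $N=N_0$. By diagonalizing $N$ one checks that
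$N\cof K=N+(\det N-\Tr\cof N)I+\cof N$. Therefore
\begin{equation}
\label{Wform}
W=M^T\left[N\cof K-\vec C\vec C^{\,T}\right]M\qquad(\det M\ne0).
\end{equation}

{\it From (i) to (ii).} Since
$\cof(I-\vec e\vec e^{\,T})=(1-|\vec e\,|^2)I+\vec e\vec e^{\,T}$, Eq.(\ref{K0})
yields
\begin{equation}
\label{cofK}
\cof K_0=(1-|\vec e\,|^2)\cof S^2+\vec C_0\vec C_0^{\,T},\qquad
\det K_0=(1-|\vec e\,|^2)\det S^2 .
\end{equation}
We insert these into $N_0\cof K_0=\cof K_0-(\det K_0)I$ and use Eq.(\ref{Wform}).
For the channel $(M_0,\vec C_0)$ the result is
\begin{equation}
\label{Wpos}
W=(1-|\vec e\,|^2)\,M_0^T
\diag\left(c_1^2s_2^2s_3^2,\ s_1^2c_2^2s_3^2,\ s_1^2s_2^2c_3^2\right)M_0 .
\end{equation}
The derivation applies when $c_1c_2c_3\ne0$, since then $\det M_0>0$. By
continuity Eq.(\ref{Wpos}) holds for all parameters, and so $W\ge0$.

{\it From (ii) to (iii).} By Eq.(\ref{rot}) we may take
$M=\diag(\lambda_1,\lambda_2,\lambda_3)$ with real $\lambda_i$. The Bloch ball is
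mapped into itself, so $|\lambda_i|\le1$. The diagonal entries of $W$ are
\begin{equation}
\label{Wii}
W_{ii}=(\det M)(1+\lambda_i^2)-\lambda_i^2(\lambda_j^2+\lambda_k^2+C_i^2).
\end{equation}

Suppose first that $\det M\le0$. Then $W_{ii}\ge0$ forces both terms to vanish
for every $i$. Hence at most one $\lambda_i$ is nonzero, and $\vec C$ is
orthogonal to the range of $M$. Further rotations give $M=\diag(0,0,\lambda)$
with $\lambda\ge0$ and $\vec C=(t,0,0)^T$. The north pole is sent to
$(t,0,\lambda)$, so $\lambda^2+t^2\le1$. This is Eq.(\ref{formB}).

Suppose next that $\det M>0$. We can then take all $\lambda_i>0$, and
$N=\diag(n_1,n_2,n_3)$. By Eq.(\ref{Wform}), $W\ge0$ means
$\vec C\vec C^{\,T}\le N\cof K$. The right side is diagonal with entries
$n_i(1-n_j)(1-n_k)$, so these entries are nonnegative. If some $n_j>1$, it follows
that $n_k\ge1$ and $\lambda_i^2=n_jn_k>1$, which is impossible. Thus all
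$n_i\le1$, and Eq.(\ref{rankone}) gives Eq.(\ref{formA}).

{\it From (iii) to (i).} This step does not assume that $(M,\vec C)$ is a
channel. Eq.(\ref{formB}) is obtained from Eq.(\ref{M0}) with $\theta_1=0$,
$\theta_2=\arccos\lambda$, $\theta_3=\pi/2$ and $\vec e=(t/s_2,0,0)^T$, where we
take $\vec e=0$ if $s_2=0$.

In the case of Eq.(\ref{formA}) we have $N>0$ and $K\ge0$. Put
$\vec f=\sqrt N\,\vec w$. Then
\begin{equation}
\label{fw}
\vec C=(\cof\sqrt K)\vec f,\qquad
|\sqrt K\,\vec w|^2=|\vec w|^2-|\vec f\,|^2 ,
\end{equation}
and in particular $|\vec f\,|\le1$. We claim that there is a real matrix $L$ with
$\det L\ge0$ such that
\begin{equation}
\label{L}
L(I-\vec f\vec f^{\,T})L^T=K,\qquad(\cof L)\vec f=\vec C,\qquad LL^T\le I .
\end{equation}
If $|\vec f\,|=1$, Eq.(\ref{fw}) gives $\sqrt K\vec w=0$. Hence $\sqrt K\vec f=0$,
and $L=\sqrt K$ works. If $|\vec f\,|<1$, we take
\begin{equation}
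L=\sqrt K\,(I-\vec f\vec f^{\,T})^{-1/2}.
\end{equation}
The first relation in Eq.(\ref{L}) is then clear. The symmetric matrix
$(I-\vec f\vec f^{\,T})^{-1/2}$ is the identity on vectors orthogonal to $\vec f$,
so its cofactor matrix fixes $\vec f$. This gives the second relation. For the
third we compute
\begin{equation}
LL^T=K+\sqrt N\,\vec u\vec u^{\,T}\sqrt N,\qquad
\vec u=\frac{\sqrt K\,\vec w}{\sqrt{1-|\vec f\,|^2}} .
\end{equation}
Eq.(\ref{fw}) and $|\vec w|\le1$ imply $|\vec u|\le1$, so $LL^T\le K+N=I$. The
claim is proved.

Now take a singular value decomposition $L=O_1SO'$ with $S\ge0$. Since
$\det L\ge0$, we can choose $O_1,O'\in SO(3)$. The entries of $S$ lie in $[0,1]$,
so we may write them as $\sin\theta_k$. Choose $\vec e=O'\vec f$. Comparing
Eq.(\ref{K0}) with Eq.(\ref{L}), we find that this interaction and this
environment give
\begin{equation}
N=O_1N_0O_1^T,\qquad\vec C=O_1\vec C_0 .
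\end{equation}
By Eq.(\ref{key}), $MM^T=O_1M_0M_0^TO_1^T$ and $\det M_0=\det M>0$. Therefore
$O_2=M_0^{-1}O_1^TM$ belongs to $SO(3)$, and
$(M,\vec C)=(O_1M_0O_2,O_1\vec C_0)$ is simulatable. This completes the proof of
the equivalence.

As an example, the two-Pauli channel has $M=\diag(x,x,2x-1)$ and $\vec C=0$.
Eq.(\ref{Wii}) gives $W_{11}=-2x^2(1-x)^3$, so the channel is not simulatable for
$0<x<1$. This is the counterexample established by Gr\"obner bases in
Ref.\cite{terhal99}.

Our identities also show how much the channel reveals about its environment.
Eqs.(\ref{K0}) and (\ref{cofK}) give
$\vec C_0^{\,T}K_0\vec C_0=|\vec e\,|^2\det K_0$ and
$S^2(\cof K_0-\vec C_0\vec C_0^{\,T})=(\det K_0)I$. Hence, if a simulatable
channel has $\det M\ne0$ and $\det K\ne0$, then {\it every} realization of it with
one environment qubit satisfies
\begin{equation}
\label{rigid}
|\vec e\,|^2=\frac{\vec C^{\,T}K\vec C}{\det K},\qquad
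\{\sin^2\theta_k\}=\text{eigenvalues of }
(\det K)\left(\cof K-\vec C\vec C^{\,T}\right)^{-1}.
\end{equation}
Outside a set of volume zero, tomography of the system alone thus fixes the
spectrum of $\rho_e$ and the three numbers $\sin^2\theta_k$.

\section{Volume issue}
We measure each family of channels by the Lebesgue measure in its free entries
of $M$ and $\vec C$. Up to a constant this is the Hilbert--Schmidt volume of the
Choi matrices. We denote by $V_1$ the volume of the simulatable channels and by
$V_2$ the total volume, which is reached by a two-qubit environment. The channels
of type (\ref{formB}) have volume zero in each family below.

We begin with the channels $M=\diag(\lambda_1,\lambda_2,Y)$, $\vec C=(0,0,Z)^T$.
Put $a=(1+Y+Z)/2$ and $b=(1+Y-Z)/2$, so that $dY\,dZ=2\,da\,db$. The Choi matrix,
normalized to trace two, consists of the blocks
\begin{equation}
\label{blocks}
\begin{pmatrix}a&\frac{\lambda_1+\lambda_2}2\\
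\frac{\lambda_1+\lambda_2}2&b\end{pmatrix},\qquad
\begin{pmatrix}1-a&\frac{\lambda_1-\lambda_2}2\\
\frac{\lambda_1-\lambda_2}2&1-b\end{pmatrix},
\end{equation}
and the map is a channel if and only if both are positive semidefinite.

The GAD channels are those with $\lambda_1=\lambda_2=X\ge0$. They fill the region
$0\le a,b\le1$, $0\le X\le\sqrt{ab}$.\footnote{This is the same family as in
Ref.\cite{jung07}. In the parameters used there, $a=\epsilon_0+\epsilon_2\gamma_2$,
$b=\epsilon_0\gamma_0+\epsilon_2$ and
$X=\epsilon_0\sqrt{\gamma_0}+\epsilon_2\sqrt{\gamma_2}$, while trace preservation
reads $\epsilon_3\gamma_3=1-a$, $\epsilon_1\gamma_1=1-b$. A point of the region with
$b\le a\ne0$ is reached by $\epsilon_0=a$, $\gamma_0=X^2/a^2$,
$\epsilon_2=b-X^2/a$, $\gamma_2=0$. The case $a\le b$ is symmetric.}
Hence
\begin{equation}
\label{gad2}
V_2=2\int_0^1\!\!\int_0^1\sqrt{ab}\;da\,db=\frac89 ,
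\end{equation}
in agreement with the known volume of the phase-covariant
channels\cite{siudzinska22}. By Sec.~III the simulatable GAD channels are those
with $X=YZ=0$, together with those satisfying
\begin{equation}
\label{gadregion}
0<X^2\le Y\le1,\qquad|Z|\le\frac{X(1-Y)}{\sqrt Y}.
\end{equation}
Here we used $(n_1,n_2,n_3)=(Y,Y,X^2/Y)$ in Eq.(\ref{formA}). Therefore
\begin{equation}
V_1=\int_0^1dY\int_0^{\sqrt Y}\frac{2X(1-Y)}{\sqrt Y}\,dX=\frac4{15},\qquad
\frac{V_1}{V_2}=\frac3{10}.
\end{equation}
This differs from the value $0.08$ of Ref.\cite{jung07} for two reasons. First,
the channels constructed there fill only the half $Z\le0$ of the region
(\ref{gadregion}), whose volume is the reported $2/15$. Second, the numerical
value $1.67$ given there for $V_2$ must be replaced by Eq.(\ref{gad2}). The GAD
ratio is thus only slightly below the depolarizing ratio $3/8$.

Eq.(\ref{gadregion}) has a simple meaning for a qubit relaxing to polarization
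$z_\infty$, for which $X=e^{-t/T_2}$, $Y=e^{-t/T_1}$ and $Z=z_\infty(1-Y)$. Let
$1/T_\phi=1/T_2-1/(2T_1)\ge0$ be the rate of pure dephasing. One environment qubit
reproduces the channel at time $t$ exactly when $|z_\infty|\le e^{-t/T_\phi}$.

For larger families we use the $n_i$ as integration variables. From
$\lambda_i=\sqrt{n_jn_k}$ we get
\begin{equation}
\label{jac}
d^3\lambda=\tfrac14\,d^3n,\qquad
\prod_{i<j}|\lambda_i^2-\lambda_j^2|=n_1n_2n_3\prod_{i<j}|n_i-n_j| ,
\end{equation}
and the allowed range of $(n_1,n_2,n_3)$ is the unit cube. A diagonal $M$ with
$\det M>0$ has four possible sign patterns, which are related by input rotations.
For $\vec C=0$ this gives $V_1=1$, as found in Ref.\cite{narang07}. For the whole
four-parameter family (\ref{blocks}) we obtain
\begin{equation}
V_1=\int_{[0,1]^3}2\sqrt{n_3(1-n_1)(1-n_2)}\,d^3n=\frac{16}{27},\qquad
V_2=16\left[\int_0^1\sqrt{a(1-a)}\,da\right]^2=\frac{\pi^2}4 .
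\end{equation}

We now turn to the full twelve-dimensional space. Write $M=O_1\Lambda O_2$ with
$\Lambda=\diag(\lambda_1,\lambda_2,\lambda_3)>0$ and $O_1,O_2\in SO(3)$. Then
$O_1^T\,dM\,O_2^T=d\Lambda+\omega_1\Lambda+\Lambda\omega_2$, where
$\omega_1=O_1^TdO_1$ and $\omega_2=dO_2\,O_2^T$ are antisymmetric. The Jacobian
is therefore $\prod_{i<j}|\lambda_i^2-\lambda_j^2|$. In the measure given by the
three independent entries of $\omega$, the group $SO(3)$ has volume $8\pi^2$. A
generic $M$ is covered $3!\times4=24$ times, so the rotations contribute the
factor $(8\pi^2)^2/24=8\pi^4/3$.

For fixed $M$ the ellipsoid (\ref{formA}) has volume
$\frac{4\pi}3\prod_i\sqrt{n_i}\,(1-n_i)$. Every point of it is a channel, by the
last step of Sec.~III. With Eq.(\ref{jac}) we find
\begin{equation}
V_1=\frac{8\pi^4}3\cdot\frac{4\pi}3\cdot\frac14
\int_{[0,1]^3}\prod_i n_i^{3/2}(1-n_i)\prod_{i<j}|n_i-n_j|\;d^3n .
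\end{equation}
Selberg's formula\cite{selberg} states, in the case needed here, that for
$\alpha,\beta>0$
\begin{equation}
\int_{[0,1]^3}\prod_i n_i^{\alpha-1}(1-n_i)^{\beta-1}\prod_{i<j}|n_i-n_j|\,d^3n
=\prod_{m=0}^2\frac{\Gamma(\alpha+\frac m2)\,\Gamma(\beta+\frac m2)\,
\Gamma(\frac32+\frac m2)}{\Gamma(\alpha+\beta+1+\frac m2)\,\Gamma(\frac32)} .
\end{equation}
At $\alpha=5/2$ and $\beta=2$ the right side equals $8/363825$. Thus
\begin{equation}
\label{V1}
V_1=\frac{64\pi^5}{3274425}.
\end{equation}

The total volume was computed in Ref.\cite{lovas18}. We include a short derivation
to fix the normalization. Write a $4\times4$ Hermitian matrix as
$J=\frac14\sum_{\mu,\nu=0}^3x_{\mu\nu}\,\sigma_\mu^T\otimes\sigma_\nu$ with
$\sigma_0=I$, and let $A=\frac12\sum_\mu x_{\mu0}\sigma_\mu^T$ be its partial trace.
The channels correspond to $J\ge0$ with $A=I/2$, where $x_{0i}=C_i$ and
$x_{ji}=M_{ij}$. Conjugation by $\sqrt{2A}\otimes I$ maps this slice onto the slice
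with any given $A>0$. It acts on the coefficient of each of
$\sigma_1,\sigma_2,\sigma_3$ in the second factor with determinant $\det(2A)^2$.
The new slice therefore has volume $\det(2A)^6V_2$.

For $n\times n$ Hermitian matrices we have the complex Wishart integral
\begin{equation}
\int_{B>0}(\det B)^me^{-\Tr B}\,dB=\pi^{n(n-1)/2}\prod_{l=1}^n\Gamma(m+l),
\end{equation}
where $dB$ is the Lebesgue measure in the diagonal entries and in the real and
imaginary parts of the entries above the diagonal. In this normalization
$d^{16}x=2^{22}dJ$ and $\prod_\mu dx_{\mu0}=2^3dA$. Integrating $e^{-\Tr J}$ over
$J>0$, once directly and once slice by slice, gives
\begin{equation}
\label{V2}
2^{22}\cdot12\,\pi^6=2^{15}\pi\,6!\,7!\;V_2,\qquad\text{so that}\qquad
V_2=\frac{2\pi^5}{4725}.
\end{equation}
From Eqs.(\ref{V1}) and (\ref{V2}), the fraction of all single-qubit channels
which one mixed environment qubit can simulate is
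\begin{equation}
\label{ratio}
\frac{V_1}{V_2}=\frac{32}{693}\approx0.046 .
\end{equation}
The normalized flat measure is also the distribution of the channel generated by
a Haar-random interaction with a pure two-qubit environment\cite{kukulski21}. So
$32/693$ is the probability that such an environment can be replaced by a single
mixed qubit. Table I collects the results.

\begin{center}
\begin{tabular}{l|c|c|c|c}\hline
Family & Dimension & $V_1$ & $V_2$ & $V_1/V_2$\\ \hline\hline
Generalized depolarizing\cite{narang07} & 3 & $1$ & $8/3$ & $3/8$\\
GAD & 3 & $4/15$ & $8/9$ & $3/10$\\
$M$ diagonal, $\vec C=(0,0,Z)^T$ & 4 & $16/27$ & $\pi^2/4$ & $64/(27\pi^2)$\\
All channels & 12 & $64\pi^5/3274425$ & $2\pi^5/4725$ & $32/693$\\ \hline
\end{tabular}

\vspace{0.1cm}
Table I: Simulatable volume $V_1$ and total volume $V_2$.
\end{center}

\section{Volume issue in higher dimensions}
Finally we consider Eq.(\ref{model}) for a $d$-level system with any $d\ge2$. An
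environment of dimension $d'<d$ gives at most $d'^{\,2}<d^2$ operation elements.
The Choi matrix is then singular, and such channels have volume zero. We will show
that {\it a $d$-level mixed-state environment simulates every channel in a
neighborhood of the depolarizing channel}
\begin{equation}
\label{depol}
\rho\ \longrightarrow\ (1-q)\rho+q\,\frac Id,\qquad0<q<\frac4{d^2}.
\end{equation}

Let $\tau(A)=\Tr A/d$, and let $X_1,\dots,X_{d^2-1}$ be traceless Hermitian
matrices with $\tau(X_aX_b)=\delta_{ab}$. They obey the completeness relations
\begin{equation}
\label{complete}
\sum_a\tau(X_aA)X_a=A-\tau(A)I,\qquad\sum_aX_aAX_a=d^2\tau(A)I-A .
\end{equation}
A channel is specified by the real numbers $M_{ba}=\tau(X_b\,\varepsilon(X_a))$ and
$C_b=\tau(X_b\,\varepsilon(I))$. With $|\psi\rangle=d^{-1/2}\sum_l|ll\rangle$ we
choose
\begin{equation}
U=I+(z-1)|\psi\rangle\langle\psi|,\qquad z=e^{i\varphi},\quad0<\varphi<\pi .
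\end{equation}
Since $(I\otimes\rho_e)|\psi\rangle=(\rho_e^T\otimes I)|\psi\rangle$,
Eq.(\ref{model}) becomes
\begin{equation}
\label{epsd}
\varepsilon(A)=A+\frac1d\left[(z-1)\rho_e^TA+(\bar z-1)A\rho_e^T
+|z-1|^2\,\tau(A\rho_e^T)I\right].
\end{equation}
At $\rho_e=I/d$ this is the channel (\ref{depol}) with $q=2(1-\cos\varphi)/d^2$. By
the implicit function theorem, it is enough to show that the derivative of
$(U,\rho_e)\mapsto(M,\vec C)$ is surjective at this point.

Eq.(\ref{epsd}) gives $\varepsilon(I)=I+q(I-d\rho_e^T)$, so variations of $\rho_e$
produce all variations of $\vec C$. Variations of $U$ at $\rho_e=I/d$ keep
$\vec C=0$, and it remains to show that they produce all variations of $M$. Under
$U\to Ue^{i\eta H}$ with $H$ Hermitian,
\begin{equation}
\frac{\partial M_{ba}}{\partial\eta}\bigg|_{\eta=0}=\frac i{d^2}\Tr(HG_{ab}),\qquad
G_{ab}=\left[X_a\otimes I,\ U^\dagger(X_b\otimes I)U\right].
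\end{equation}
So we must show that the anti-Hermitian matrices $G_{ab}$ are linearly independent
over the reals.

Suppose $\sum T_{ab}G_{ab}=0$ with $T$ real. Define a traceless Hermitian matrix $B$
by $\sum T_{ab}[X_a,X_b]=iB$, and a Hermitian matrix $F$ by
$F_{ab}=\tau(X_aBX_b)$. The vectors $|a\rangle=(X_a\otimes I)|\psi\rangle$ are
orthonormal and orthogonal to $|\psi\rangle$, and
\begin{equation}
U^\dagger(X_b\otimes I)U=X_b\otimes I+(z-1)|b\rangle\langle\psi|
+(\bar z-1)|\psi\rangle\langle b| .
\end{equation}
Taking the matrix elements of $\sum T_{ab}G_{ab}=0$ between these vectors, we get
$iF+(\bar z-1)T-(z-1)T^T=0$. The real and imaginary parts, taken entry by entry,
read
\begin{equation}
\label{reim}
(1-\cos\varphi)(T-T^T)=-\operatorname{Im}F,\qquad
\sin\varphi\,(T+T^T)=\operatorname{Re}F .
\end{equation}
On the other hand, Eq.(\ref{complete}) gives $\sum F_{ab}X_aX_b=(d^2-2)B$ and
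$\sum F_{ab}X_bX_a=-2B$. Since $\operatorname{Re}F$ is symmetric,
\begin{equation}
d^2B=\sum F_{ab}[X_a,X_b]=i\sum(\operatorname{Im}F_{ab})[X_a,X_b]
=2(1-\cos\varphi)B .
\end{equation}
But $2(1-\cos\varphi)<4\le d^2$, so $B=0$. Then $F=0$, and Eq.(\ref{reim}) gives
$T=0$. This proves the assertion.

Hence $d$ is exactly the smallest environment dimension for which the simulated
channels have positive volume. At this dimension the volume ratio lies strictly
between $0$ and $1$, because the simulated channels form a compact set which misses
the counterexamples of Ref.\cite{zalka02}.

\section{Conclusion}
We have shown that the single inequality $W\ge0$ decides whether a single-qubit
channel can be simulated by one mixed environment qubit. When it holds, the
interaction and the environment state follow from singular value decompositions
of $3\times3$ matrices. The criterion gives the exact volume ratios $3/10$ for the
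GAD channels and $32/693$ for all channels. The symmetric families studied earlier
thus considerably overstate the reach of a single-qubit environment. We have also
shown that, in every dimension, an environment as large as the system simulates a
positive fraction of all channels.

For $d\ge3$ we have neither a criterion nor the value of this fraction, since
Sec.~III relies on the canonical form of a two-qubit unitary. It would be
interesting to know how the fraction behaves for large $d$. Another question is
approximate simulation. The explicit description (\ref{formA}) may make it possible
to find the single-qubit channel which is farthest from the simulatable set.

\end{document}
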